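# Principal Component Analysis for Stationary and Nonstationary Variables in Panels of Any Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamilton, Ma and Xi (2026) estimate common cyclical factors from the residuals of series-by-series forecasting regressions. They prove consistency for $I(0)$ and $I(1)$ series when $N\log^{12}(N)/T\to0$, and conjecture an extension to higher orders of integration and to roots local to unity. We prove the conjecture with no restriction on the relative size of $N$ and $T$ and no additional moments. Seasonal roots, polynomial trends and fractional integration are also allowed. Outside the fractional case, the squared error of the estimated factors is of order $N^{-1}+T^{-1}$, which is the best possible mean-square rate. We also determine how far beyond the unit circle the roots can lie before the method can fail.

## 1. Introduction

Principal component analysis (PCA) is the usual way to extract common factors from $N$ series observed at $T$ dates (Stock and Watson, 2002; Bai and Ng, 2002). With nonstationary data it can find factors that do not exist (Onatski and Wang, 2021). Hamilton, Ma and Xi (2026), henceforth HMX, proposed a remedy based on Hamilton (2018). Each variable is regressed on a constant and $p$ of its own lags dated $t-h$ and earlier, and PCA is applied to the residuals.

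The main result of HMX, their Theorem 3, shows that this procedure is consistent under two restrictions. The first is $N\log^{12}(N)/T\to0$, which excludes panels with $N$ comparable to $T$. They report that an earlier version avoided such a condition by assuming bounded forecast errors. The second is that every series is $I(0)$ or $I(1)$. They conjecture that any order of integration up to $p$, and roots local to unity, can be allowed, possibly with a different power of the logarithm.

This paper removes both restrictions. The procedure is consistent whenever $\min(N,T)\to\infty$. The panel may mix stationary series of arbitrary persistence with series that have repeated, seasonal or local unit roots, polynomial trends, or fractional integration. Without fractional series, the squared error of the factors is $O_p(N^{-1}+T^{-1})$, both on average and at each date. No estimator has a better average rate. Explosive roots of modulus $1+\varepsilon_T$ can also be allowed. The threshold is $\varepsilon_T\to0$ for consistency on average, and $T^{1/2}\varepsilon_T\to0$ for consistency at every date.

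Bai and Ng (2004) and Barigozzi, Lippi and Luciani (2021) handle mixtures of $I(0)$ and $I(1)$ series by differencing. Ammon, Hartl and Tschernig (2026) study PCA in levels with fractional factors and stationary idiosyncratic errors. These papers estimate the factors of the data themselves, which differ from the factors of the forecast errors.

Our argument needs moment bounds for the individual regressions. Ing, Lin and Yu (2009) and Chan and Ing (2011) obtain bounds of this kind under smoothness conditions on the distribution of the innovations, which we do not impose. We build instead on the block small-ball argument of Simchowitz et al. (2018), who analyzed correctly specified models with sub-Gaussian noise.

Section 2 defines the cyclical component and Section 3 describes its factor structure. Section 4 contains the main result, Theorem 3. Section 5 shows that the rates and the range of roots are sharp. Proofs are in the appendix.

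## 2. The cyclical component of a possibly nonstationary series

Fix $h,p\ge1$ and let $z_{i,t-h}=(1,y_{i,t-h},\dots,y_{i,t-h-p+1})'$. Up to a constant, any forecast error $y_{it}-\alpha'z_{i,t-h}$ equals $a(L)y_{it}$, where $a(L)=1-L^hb(L)$ and $\deg b<p$.

Suppose that $\phi_i(L)y_{it}$ is covariance stationary, where $\phi_i(L)=\prod(1-\rho L)$ is a real polynomial of degree at most $p$. We call the numbers $\rho$ its *roots*. We call $a$ *admissible* if it is divisible by $\phi_i$. One admissible choice is $\phi_i$ times the first $h$ terms of $1/\phi_i$.

The *true cyclical component* $c_{it}$ is the admissible forecast error with the smallest mean square. For $\phi_i=1$ it is the residual from the population linear projection. For $\phi_i=(1-L)^d$ it is the cyclical component of Hamilton (2018) and HMX.

Write $c_i=(c_{i1},\dots,c_{iT})'$, let $\hat c_i$ be the vector of OLS residuals, and put $\hat v_i=\hat c_i-c_i$. Let $P_i$ be the orthogonal projection of $\mathbb R^T$ on the span of the regressors. Its $t$th diagonal element $\ell_{it}$ is the leverage of date $t$. Since $\hat c_i=(I-P_i)c_i$,

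$$
\hat v_i=-P_ic_i,\qquad \|\hat v_i\|^2+\|\hat c_i\|^2=\|c_i\|^2,\qquad \hat v_{it}^2\le \ell_{it}\|\hat v_i\|^2. \tag{1}
$$

These relations hold even if the regressors are collinear.

Throughout, $\|\cdot\|$ is the Euclidean or Frobenius norm and $K\ge2$ is a fixed constant. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $K$, $p$ and $h$. Limits are taken along any sequence with $\min(N,T)\to\infty$. The parameters of the series and the date $t\in\{1,\dots,T\}$ may change along the sequence.

## 3. Factor structure of the cyclical components

Let $C_t=(c_{1t},\dots,c_{Nt})'=\Lambda F_t+e_t$, with $r$ factors. We keep the two assumptions that HMX adopt from Stock and Watson (2002).

**Assumption 1 (factor structure).** The entries of $\Lambda$ are bounded and $\Lambda'\Lambda/N\to I_r$. Also $E(F_tF_t')=\Omega$ and $T^{-1}\sum_tF_tF_t'\overset{p}{\to}\Omega$, where $\Omega$ is diagonal with $\omega_{11}>\dots>\omega_{rr}>0$.

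**Assumption 2 (moments of the errors).** For all $t$ and $s$, each of the following is at most $K$:

$$
\sum_{l}|E(e_t'e_{t+l}/N)|,\qquad N^{-1}\sum_{i,j}|E(e_{it}e_{jt})|,\qquad N^{-1}\sum_{i,j}|\operatorname{cov}(e_{is}e_{it},e_{js}e_{jt})|.
$$

Let $\hat C_t=(\hat c_{1t},\dots,\hat c_{Nt})'$. Let $\hat\lambda_j$ be the eigenvector for the $j$th largest eigenvalue of $(NT)^{-1}\sum_t\hat C_t\hat C_t'$, scaled so that $\|\hat\lambda_j\|^2=N$. The $j$th principal component is $\hat f_{jt}=\hat\lambda_j'\hat C_t/N$. Collect the first $r$ eigenvectors and components in $\hat\Lambda$ and $\hat F_t$. Put $H=\hat\Lambda'\Lambda/N$, and let $\hat\Xi$ be the diagonal matrix of the signs of the diagonal of $H$.

## 4. Principal component analysis of the regression residuals

HMX require $\max_iT^{-1}\|\hat v_i\|^2\overset{p}{\to}0$, which cannot hold for unrestricted $N$. For independent Gaussian white noise series, estimating the intercepts already makes this maximum of order $\log(N)/T$. We therefore use conditions on cross-sectional averages.

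**Assumption 3 (high-level conditions).** For some sequences $\mathfrak a\to0$ and $\mathfrak b\ge1$,

$$
(NT)^{-1}\sum_i\|\hat v_i\|^2=O_p(\mathfrak a),\qquad N^{-1}\sum_i\ell_{it}\|c_i\|^2=O_p(\mathfrak b).
$$

**Theorem 1.** *Under Assumptions 1–3:*

*(i) $T^{-1}\sum_t\hat f_{jt}^2\overset{p}{\to}\omega_{jj}$ for $j\le r$;*

*(ii) $T^{-1}\sum_t\hat f_{jt}^2\overset{p}{\to}0$ for $j>r$;*

*(iii) $\hat\Xi\hat\Lambda'\Lambda/N\overset{p}{\to}I_r$;*

*(iv) $\hat\Xi\hat F_t-F_t\overset{p}{\to}0$, provided that $\mathfrak{ab}\to0$.*

*In addition,*

$$
T^{-1}\sum_s\|\hat F_s-HF_s\|^2=O_p(N^{-1}+T^{-1}+\mathfrak a),\qquad
\|\hat F_t-HF_t\|^2=O_p(N^{-1}+T^{-1}+\mathfrak{ab}). \tag{2}
$$

Results (i)–(iv) are the conclusions of HMX. By Markov's inequality, Assumption 3 follows from bounds on expectations for a single series, in which $N$ plays no part.

To state such bounds we drop the index $i$. Let $\eta_t$ be the innovations of the series and $\mathcal F_0=\sigma(y_t,\eta_t:t\le0)$. A bar denotes expectation given $\mathcal F_0$. For a combination of the regressors $x_t=\beta'z_{t-h}=\beta_0+b(L)y_{t-h}$, define

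$$
G_n(\beta)=\operatorname{var}(x_n|\mathcal F_0),\qquad
Q(\beta)=\sum_{t=1}^TE(x_t^2|\mathcal F_0),\qquad
\Gamma(\beta)=\sum_{t=1}^T\operatorname{cov}(x_t,c_t|\mathcal F_0).
$$

**Assumption 4 (sufficient conditions for one series).**

(i) The vectors $\eta_t$, $t\in\mathbb Z$, are independent, with mean zero, identity covariance matrix and $E\|\eta_t\|^4\le K$. The sequence $(\eta_t)_{t\ge1}$ is independent of $\mathcal F_0$.

(ii) For nonrandom row vectors $g_l$ and $\theta_l$, we have $y_t=\bar y_t+\sum_{s=1}^tg_{t-s}\eta_s$ and $c_t=\sum_{l\ge0}\theta_l\eta_{t-l}$, with $\sum_l\|\theta_l\|^2\le K$.

(iii) $0<G_T(\beta)\le K(T/n)^KG_n(\beta)$ whenever $b\neq0$ and $K\le n\le T$.

(iv) $E\sup_{\beta\neq0}\bar x_t^4/Q(\beta)^2\le K/T^2$ for $1\le t\le T$.

Condition (iii) says that forecast error variances grow at most polynomially with the horizon. Condition (iv) prevents the presample history from giving one date too much weight. The size of the regression error is governed by

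$$
\kappa=1+\Big(\sum_{l<T}\|\theta_l\|\Big)^2+\sum_l\min(l,T)\|\theta_l\|^2+E\sup_{\beta\ne0}\frac{\Gamma(\beta)^2}{Q(\beta)}. \tag{3}
$$

**Theorem 2.** *Under Assumption 4, $E\|\hat v\|^2\lesssim\kappa$ and $E[\ell_t(T+\|c\|^2)]\lesssim1$ for every $t$.*

We now give primitive conditions. They place no restriction on dependence across $i$.

**Assumption 5 (linear process).** For each $i$, the innovations $\eta_{it}$ satisfy Assumption 4(i), and $u_{it}=\psi_i(L)\eta_{it}$ with $\sum_l(1+l)\|\psi_{il}\|\le K$ and $\sum_l\|\psi_{il}\|^2\ge1/K$. Each series is of one of the following types.

(a) *Autoregressive roots.* $\phi_i(L)y_{it}=\mu_i+\varphi_i(L)^{-1}u_{it}$, where $\phi_i$ and $\varphi_i$ are real polynomials with constant term one and $\deg\phi_i+\deg\varphi_i\le p$. The roots of $\phi_i$ satisfy $\big||\rho|-1\big|\le K/T$, and those of $\varphi_i$ satisfy $|\rho|<1$. For $|\zeta|=1$,
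$$|\phi_i(\zeta)\varphi_i(\zeta)|+\|\psi_i(\zeta)\|\ge1/K.$$

(b) *Polynomial trend.* $y_{it}=\tau_i(t)+u_{it}$, where $\tau_i$ has degree $q_i\in\{1,\dots,p\}$. In absolute value, its nonconstant coefficients are at most $K$ and its leading coefficient is at least $1/K$. Here $\phi_i=(1-L)^{q_i}$.

(c) *Fractional integration.* $(1-L)^{n_i}y_{it}=\mu_i+(1-L)^{n_i-d_i}u_{it}$, where $d_i\in[0,p]$ is real, $n_i=\lfloor d_i+1/2\rfloor$ and $\|\psi_i(1)\|\ge1/K$. Here $\phi_i=(1-L)^{n_i}$.

The drifts and initial values can be of any size. The roots of $\varphi_i$ may approach the unit circle at any speed. Further stable roots can be absorbed in $\psi_i$, so the regression need not be correctly specified.

The processes of HMX are of type (a), with scalar innovations, $\varphi_i=1$ and $\phi_i=(1-L)^{d_i}$. Their lower bound on $|\psi_i(1)|$ gives the displayed inequality. Their theorem takes $d_i\le1$, where the intercept makes the initial level irrelevant. Their conjecture concerns $d_i\le p$ and $\phi_i=1-(1-\delta_i/T)L$ with $\delta_i$ bounded. We allow vector innovations so that a series can be a sum of common and idiosyncratic linear processes with different dynamics.

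**Theorem 3.** *Under Assumptions 1, 2 and 5, the four limits (i)–(iv) of Theorem 1 hold whenever $\min(N,T)\to\infty$. If every series is of type (a) or (b), then also $\max_iE\|\hat v_i\|^2\lesssim1$ and*

$$
T^{-1}\sum_s\|\hat F_s-HF_s\|^2=O_p(N^{-1}+T^{-1}),\qquad
\|\hat F_t-HF_t\|^2=O_p(N^{-1}+T^{-1}). \tag{4}
$$

HMX couple all $N$ series to Brownian motions at once and then need tail bounds for the limiting moment matrices. Our proof uses no limiting process. It shows that the sample second moments of one series' regressors are rarely much smaller than $Q$. On an exceptional event of probability $O(T^{-1})$, the bound $\|\hat v_i\|\le\|c_i\|$ is enough. This is why four moments suffice.

The bound on $\hat v_i$ also justifies selecting the number of factors by the $IC_{p2}$ criterion of Bai and Ng (2002). Let $e$ be the $T\times N$ matrix of the $e_{it}$ and let $\hat W(j)=\sum_{l>j}T^{-1}\sum_t\hat f_{lt}^2$.

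**Corollary.** *Let Assumptions 1, 2 and 5 hold with every series of type (a) or (b). Suppose that $\|e\|_{op}^2=O_p(N+T)$ and $\operatorname{Prob}(\|e\|^2\ge NT/K)\to1$. For fixed $r_0\ge r$, the minimizer over $0\le j\le r_0$ of*

$$\log\hat W(j)+j(N^{-1}+T^{-1})\log\min(N,T)$$

*equals $r$ with probability tending to one.*

## 5. Limits of the method

### 5.1 Optimality of the rate

The average rate in (4) cannot be improved, even for Gaussian white noise with known loadings.

**Theorem 4.** *Let $y_{it}=\mu+f_t+e_{it}$, where $\mu$ is unknown and all $f_t$ and $e_{it}$ are independent $N(0,1)$. For every estimator $(\check f_1,\dots,\check f_T)$ and every sequence $\delta\to0$,*

$$
\inf_\mu\operatorname{Prob}_\mu\Big\{\min_{A\in\mathbb R}T^{-1}\sum_t(A\check f_t-f_t)^2\le\delta(N^{-1}+T^{-1})\Big\}\to0 .
$$

### 5.2 Explosive roots

**Theorem 5.** *Let $T^{-1}\le\varepsilon_T\le1$. Consider panels that satisfy Assumptions 1, 2 and 5(a), except that the roots of $\phi_i$ need only satisfy $\big||\rho|-1\big|\le\varepsilon_T$.*

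*(A) If $\varepsilon_T\to0$, then (i)–(iii) hold and*

$$
T^{-1}\sum_s\|\hat F_s-HF_s\|^2=O_p(N^{-1}+\varepsilon_T),\qquad
\|\hat F_t-HF_t\|^2=O_p(N^{-1}+T\varepsilon_T^2).
$$

*In particular, (iv) holds if $T^{1/2}\varepsilon_T\to0$.*

*(B) There is such a panel, with $h=1$ and $p=2$, whose average squared error is not $o_p(\varepsilon_T)$. For this panel (i) fails unless $\varepsilon_T\to0$.*

*(C) If $\varepsilon_T\to0$ and $T\varepsilon_T/\log T\to\infty$, there is such a panel, with $h=1$ and $p=2$, whose squared error at $t=T$ is not $o_p(T\varepsilon_T^2)$. For this panel (iv) fails when $\varepsilon_T=T^{-1/2}$.*

The examples use a double root and large initial values. They leave open whether better rates hold for explosive series with restricted initial values.

## 6. Conclusion

PCA of forecast residuals recovers the common cyclical factors however $N$ compares with $T$, for all the processes conjectured by HMX and for several other kinds of trend. With non-explosive autoregressive roots or polynomial trends, it attains the optimal mean-square rate without any knowledge of the type of each series. For fractional series we have proved consistency but no rate. All the results take $h$ and $p$ as fixed.

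## Appendix A. Proofs

### A.1 Proof of Theorem 1

Stack the dates in rows, so that $\hat C=F\Lambda'+e+\hat V$. The terms involving $e$ are treated as in Bai and Ng (2002). Assumptions 1 and 2 give, uniformly in $t$,

$$
E\|e_t\|^2=O(N),\quad E\|\Lambda'e_t\|^2=O(N),\quad T^{-1}\sum_sE(e_s'e_t/N)^2=O(N^{-1}+T^{-1}). \tag{A-1}
$$

Thus $\|e\|_{op}^2\le\|ee'\|=o_p(NT)$. Also $\|\hat V\|^2=o_p(NT)$. Hence

$$\|\hat C'\hat C/(NT)-\Lambda_0\Omega\Lambda_0'\|_{op}\overset{p}{\to}0,\qquad \Lambda_0=\Lambda(\Lambda'\Lambda)^{-1/2}.$$

The columns of $\Lambda_0$ are orthonormal and the $\omega_{jj}$ are distinct and positive. Weyl's inequality gives (i) and (ii), and the Davis–Kahan theorem gives (iii).

Let $\hat D=\hat F'\hat F/T$, which tends to $\Omega$. Then

$$
\hat F_t-HF_t=\hat\Lambda'(e_t+\hat V_t)/N,\qquad \hat\Lambda=\hat C'\hat F\hat D^{-1}/T.
$$

The second identity gives, with an $O_p(1)$ factor that does not depend on $t$,

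$$
\Big\|\frac{\hat\Lambda'e_t}{N}\Big\|^2\le O_p(1)\Big[\frac{\|\Lambda'e_t\|^2}{N^2}+\frac1T\sum_s\Big(\frac{e_s'e_t}{N}\Big)^2+\frac{\|\hat V\|^2}{NT}\frac{\|e_t\|^2}{N}\Big].
$$

By (A-1) this is $O_p(N^{-1}+T^{-1}+\mathfrak a)$, both at date $t$ and on average. Since $T^{-1}\sum_t\|\hat\Lambda'\hat V_t/N\|^2\le\|\hat V\|^2/(NT)$, the first part of (2) follows.

The same identity and (1) bound the norm of row $i$ of $\hat\Lambda$ by $O_p(1)T^{-1/2}\|c_i\|$, simultaneously for all $i$. Therefore

$$
\|\hat\Lambda'\hat V_t/N\|\le O_p(1)\,N^{-1}\sum_i\big(T^{-1/2}\|\hat v_i\|\big)\big(\ell_{it}^{1/2}\|c_i\|\big)=O_p\big((\mathfrak{ab})^{1/2}\big)
$$

by Cauchy–Schwarz. This proves the second part of (2), which with (iii) gives (iv). ∎

### A.2 Proof of Theorem 2

For bounded $T$ the claims follow from (1), so let $T$ be large. For nonrandom coefficients,

$$
E\Big\|w+\sum_sA_s\eta_s\Big\|^4\lesssim\Big(\|w\|^2+\sum_s\|A_s\|^2\Big)^2,\qquad
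E\Big|\sum_{s\ne s'}\eta_s'A_{ss'}\eta_{s'}\Big|^4\lesssim\Big(\sum_{s\neq s'}\|A_{ss'}\|^2\Big)^2. \tag{A-2}
$$

The first inequality follows by expanding the power. The second follows from the first and Burkholder's inequality, in the form $\|\sum D_s\|_{L^4}^2\lesssim\sum\|D_s\|_{L^4}^2$ for martingale differences.

We also use Rosenthal's inequality (Pinelis, 1994, Theorem 4.1). For independent centered vectors with $\|X_s\|\le2$ and any $q\ge2$, it gives $E\|\sum X_s\|^q\le K_q(1+\sum E\|X_s\|^2)^{q/2}$, where $K_q$ depends only on $q$.

Write $E_0$ and $\operatorname{Prob}_0$ for expectation and probability given $\mathcal F_0$. In vector form,

$$
x=\bar x+\tilde x,\quad \tilde x=\sum_{s=1}^TA_s(\beta)\eta_s,\qquad c=\bar c+\tilde c,\quad\tilde c=\sum_{s=1}^TB_s\eta_s .
$$

Here $\|A_s\|^2\le G_T$ and $\|B_s\|^2\le K$. The convolution matrix $B=[B_1,\dots,B_T]$ satisfies $\|B\|_{op}^2\le\kappa$. Also $Q=\|\bar x\|^2+\sum_{t\le T}G_t$, and $\sum_{t\le T}G_t\asymp TG_T$ by Assumption 4(iii).

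**Step 1 (truncation).** Choose a basis $\beta^1,\dots,\beta^p$ of $\{\beta:\beta_0=0\}$ that is orthonormal for the quadratic form $TG_T$. Let $\xi_s$ stack $A_s(\beta^1)\eta_s,\dots,A_s(\beta^p)\eta_s$ and $T^{-1/2}B_s\eta_s$. Put $R=\|\sum_s\xi_s\|$ and $\mathcal A=\{\max_s\|\xi_s\|\le1\}$. Then $E\|\xi_s\|^4\lesssim T^{-2}$ and

$$
\|\tilde x\|^2\le R^2\,TG_T(\beta)\ \text{ for all }\beta,\qquad\|\tilde c\|^2\le R^2T.
$$

By independence,

$$
E[(1+R^2)1_{\mathcal A^c}]\lesssim\sum_sE[(1+\|\xi_s\|^2)1\{\|\xi_s\|>1\}]\lesssim T^{-1}. \tag{A-3}
$$

Fix a date $s_0$. On $\mathcal A$ we have $R\le1+\|\sum_{s\ne s_0}\xi_s1\{\|\xi_s\|\le1\}\|$. The mean of this sum has norm at most $\sum_sE\|\xi_s\|^2\lesssim1$. Rosenthal's inequality then gives

$$
E(R^{32}1_{\mathcal A}\mid\eta_{s_0})\lesssim1. \tag{A-4}
$$

**Step 2 (one direction).** Fix $\beta$ and an integer $J\le T/(4K)$. Take $J$ consecutive blocks of $n=\lfloor T/J\rfloor$ dates. Let $Y$ be the sum of $x_t^2$ over a block that does not contain $s_0$. Condition on $\mathcal F_0$, $\eta_{s_0}$ and all innovations before the block. Then

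$$EY\ge\sum_{t\le n}G_t\gtrsim J^{-K-1}TG_T,$$

and $EY^2\lesssim(EY)^2$ by (A-2). By the Paley–Zygmund inequality, $Y\ge EY/2$ with conditional probability at least a constant $k_1>0$. Iterating over the blocks gives, for a constant $k_2>0$,

$$
\operatorname{Prob}_0\big(\|x\|^2<k_2J^{-K-1}TG_T\mid\eta_{s_0}\big)\le(1-k_1)^{J-1}. \tag{A-5}
$$

**Step 3 (all directions).** Let $U=\sup_{\beta\neq0} Q(\beta)/\|x\|^2$, and let $u$ lie between a large constant and $T$. Take a $u^{-1}$-net of $\{Q=1\}$ in the norm $Q^{1/2}$, with at most $(3u)^{p+1}$ points.

Suppose that $R\le u^{1/8}$ and $U>u$. The first inequality gives $\|x\|\le u^{1/4}Q(\beta)^{1/2}$ for all $\beta$. The second then gives a net point with $\|x\|\le2u^{-1/2}$. This point has $TG_T\ge u^{-1/2}$, since otherwise

$$\|x\|\ge\|\bar x\|-\|\tilde x\|\ge(1-u^{-1/2})^{1/2}-u^{-1/8}\ge1/2.$$

So it satisfies $\|x\|^2\le4u^{-1/2}TG_T$. Apply (A-5) at each net point with $J=\lfloor u^{1/(4K+4)}\rfloor$, and use (A-4):

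$$
\operatorname{Prob}_0(\{U>u\}\cap\mathcal A\mid\eta_{s_0})\lesssim u^{-4}+(3u)^{p+1}(1-k_1)^{J-1}\lesssim u^{-4}.
$$

Put $\mathcal E=\mathcal A\cap\{U\le T\}$. Together with (A-3) and (A-4), this tail bound gives

$$
E_0(U^31_{\mathcal E}\mid\eta_{s_0})\lesssim1\ \text{ for every }s_0,\qquad E_0[(1+R^2)1_{\mathcal E^c}]\lesssim T^{-1}. \tag{A-6}
$$

**Step 4 (regression error).** We have $\|\hat v\|\le\|\bar c\|+\|P\tilde c\|$ and $E\|\bar c\|^2=\sum_l\min(l,T)\|\theta_l\|^2\le\kappa$. By (A-6), $E_0(\|\tilde c\|^21_{\mathcal E^c})\lesssim1$.

On $\mathcal E$ we use $\|P\tilde c\|^2\le U\sum(x'\tilde c)^2$, where the sum is over a $Q$-orthonormal basis of $\mathbb R^{p+1}$. For each element of that basis,

$$
x'\tilde c=\Gamma(\beta)+X+\sum_s\chi_s,
$$

where

$$
X=\bar x'\tilde c+\sum_{s\ne s'}\eta_s'A_s'B_{s'}\eta_{s'},\qquad \chi_s=\eta_s'A_s'B_s\eta_s-\operatorname{tr}(A_s'B_s).
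$$

By (A-2), $E_0X^4\lesssim(\|B\|_{op}^2Q)^2\le\kappa^2$. Hence $E_0[U1_{\mathcal E}(\Gamma^2+X^2)]\lesssim\Gamma^2+\kappa$.

The $\chi_s$ are independent and centered, and $\sum_sE_0\chi_s^2\lesssim\sum_s\|A_s\|^2\le1$. They need not have fourth moments, so we separate squares from cross products. Since $\chi_s$ is a function of $\eta_s$, (A-6) with $s_0=s$ gives $E_0(U1_{\mathcal E}\chi_s^2)\lesssim E_0\chi_s^2$. The sum $\sum_{s\ne s'}\chi_s\chi_{s'}$ has second moment at most $2(\sum_sE_0\chi_s^2)^2$, so Cauchy–Schwarz applies to it. Thus $E_0[U1_{\mathcal E}(\sum_s\chi_s)^2]\lesssim1$. Taking expectations over $\mathcal F_0$ gives $E\|\hat v\|^2\lesssim\kappa$.

**Step 5 (leverage).** Let $\ell_t^0=\sup_\beta\bar x_t^2/Q(\beta)$. On $\mathcal E$,

$$
\ell_t=\sup_\beta\frac{x_t^2}{\|x\|^2}\lesssim U\Big(\ell_t^0+\sum_{j=1}^p\tilde x_t(\beta^j)^2\Big).
$$

The last sum has $L^2$ norm $\lesssim T^{-1}$ by (A-2). Hölder's inequality with exponents $3,2,6$, together with (A-4) and (A-6), gives $E_0[\ell_t(1+R^2)]\lesssim\ell_t^0+T^{-1}$. Here we used $\ell_t\le1$ on $\mathcal E^c$.

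Finally, $T+\|c\|^2\le2(T+\|\bar c\|^2)(1+R^2)$, and $E\|\bar c\|^4\lesssim T^2$ by (A-2). Cauchy–Schwarz and Assumption 4(iv) give the second claim. ∎

### A.3 Proof of Theorem 3

We show that, for large $T$, every series satisfies Assumption 4 with a larger constant. We also show that $\kappa\lesssim1$ for types (a) and (b), and that $\kappa=o(T)$ uniformly for type (c). Theorem 2 then gives Assumption 3 with $\mathfrak a=\max_i\kappa_i/T$ and $\mathfrak b=1$, and Theorem 1 applies.

We need two elementary inequalities, of Remez and Turán type respectively. For a polynomial, $\|b\|$ is the norm of its coefficient vector.

**Lemma 1.** *Let $b$ be a complex polynomial of degree less than $p$, let $0<\delta\le1/2$, and let $I$ be an interval of length between $\delta$ and $2\delta$. Uniformly in $\varrho\in[1-\delta,1]$,*

$$\int_I|b(\varrho e^{\mathrm i\omega})|^2d\omega\asymp\int_I|b(e^{\mathrm i\omega})|^2d\omega\gtrsim\delta^{2p-1}\|b\|^2.$$

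*Proof.* Write $b(\zeta)=b_*\prod_j(\zeta-\zeta_j)$ and fix $\zeta_0=e^{\mathrm i\omega_0}$ with $\omega_0\in I$. On $I$ we have $|\varrho e^{\mathrm i\omega}-\zeta_j|\le3\delta+|\zeta_0-\zeta_j|$. On at least half of $I$, all these distances exceed a small constant times $\delta$, and there they are $\gtrsim\delta+|\zeta_0-\zeta_j|$. Both integrals are therefore of order $\delta|b_*|^2\prod_j(\delta+|\zeta_0-\zeta_j|)^2$. The lower bound follows from $\delta+|\zeta_0-\zeta_j|\gtrsim\delta(1+|\zeta_j|)$. ∎

**Lemma 2.** *Let $1\le q\le2p+1$ and $\big||\rho_j|-1\big|\le K/T$. If $\prod_{j\le q}(1-\rho_jL)\pi_t=0$ for $q<t\le T$, then $\max_t|\pi_t|^2\lesssim T^{-1}\sum_{s=1}^T|\pi_s|^2$.*

*Proof.* The polynomial $\prod_j(1-\rho_j^nL^n)$ is a multiple of the given one, and its coefficients are bounded for $n\le T$. So $|\pi_t|^2\lesssim\sum_{j=1}^q|\pi_{t-jn}|^2$ for $t>T/2$ and $1\le n\le T/(2q)$. Average over $n$. For $t\le T/2$, reverse time. ∎

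Drop the index $i$ and put $\Phi(\zeta)=\prod_{j=1}^p(1-\rho_j\zeta)^\nu$, with the following choices.

- Type (a): $\nu=1$, and the $\rho_j$ are the roots of $\phi\varphi$, padded with zeros.
- Type (b): $\nu=1$ and all $\rho_j=0$.
- Type (c): $\nu=d/p$ and all $\rho_j=1$.

Solving the model forward from date 0 gives the representations in Assumption 4(ii), with $g=\psi/\Phi$ and $\theta=ag$ for the optimal admissible $a$. The bound on $\sum\|\theta_l\|^2$ is obtained in Cases 1–3 below. With $\gamma=\zeta^hbg$,

$$G_n=\sum_{l<n}\|\gamma_l\|^2,\qquad\Gamma=\sum_l(T-l)_+\gamma_l\theta_l'.$$

Call $\rho_j$ *slow* if $|\rho_j|\ge1-K/T$ and *fast* otherwise.

#### Verification of Assumption 4(iii)

For a power series $w$, put $\|w\|_\delta^2=\sum_l\|w_l\|^2(1-\delta)^{2l}$. This is its mean square on the circle $|\zeta|=1-\delta$. Define

$$
S(\delta)=\int_{-\pi}^{\pi}|b(e^{\mathrm i\omega})|^2\prod_j\big(\delta+|1-\rho_je^{\mathrm i\omega}|\big)^{-2\nu}d\omega .
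$$

For $2K/T\le\delta\le1/2$ we have $|1-\rho_j(1-\delta)e^{\mathrm i\omega}|\ge\delta/2$, so this quantity is of order $\delta+|1-\rho_je^{\mathrm i\omega}|$. It varies by a bounded factor on intervals of length $2\delta$. Applying Lemma 1 to a partition of $[-\pi,\pi]$ gives

$$
\|b/\Phi\|_\delta^2\asymp S(\delta). \tag{A-7}
$$

The function $\psi$ is $K$-Lipschitz on the closed unit disc. So there is a constant $\delta_0>0$ such that, on each circle $|\zeta|=1-\delta$ with $0\le\delta\le\delta_0$, we have $|\Phi|+\|\psi\|\gtrsim1$ everywhere and $\|\psi\|\gtrsim1$ on an arc of angle $\delta_0$. The first property gives $\|b/\Phi\|_\delta\lesssim\|b\|+\|bg\|_\delta$. The second, with Lemma 1, gives $\|b\|\lesssim\|b\psi\|_\delta\lesssim\|bg\|_\delta$. Hence

$$
\|bg\|_\delta\asymp\|b/\Phi\|_\delta\gtrsim\|b\| \tag{A-8}
$$

whenever $0\le\delta\le\delta_0$ and $b/\Phi$ is analytic on $|\zeta|\le1-\delta$.

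Next,

$$(1-\delta)^{2n}G_n\le\|\gamma\|_\delta^2\le G_n+e^{-n\delta}\|\gamma\|_{\delta/2}^2.$$

Take $\delta=A/n$ for a large constant $A\ge4K$. By (A-7), (A-8) and $S(\delta/2)\le4^pS(\delta)$, the last term is at most $\|\gamma\|_\delta^2/2$. Therefore

$$
G_n\asymp S(1/n)\gtrsim\|b\|^2\qquad(A/\delta_0\le n\le T). \tag{A-9}
$$

Since $S(1/T)\le(T/n)^{2p}S(1/n)$, Assumption 4(iii) follows.

#### Verification of Assumption 4(iv)

Let $\Pi(L)=\prod_{j\text{ slow}}(1-\rho_jL)$. For all three types, $\Pi(L)y_t$ equals a polynomial in $t$ of degree at most $p$ plus the stationary process $(\Pi/\Phi)(L)u_t$. Use the spectral representation $u_t=\int e^{-\mathrm it\omega}d\mathcal Z(\omega)$, in which the spectral density is bounded.

For each $\omega$, let $\mathcal J$ be the set of $j$ with $|1-\rho_je^{\mathrm i\omega}|\le1/T$. These roots are slow, so $\Pi_\omega(L)=\prod_{j\in\mathcal J}(1-\rho_jL)$ divides $\Pi(L)$. Let $q_\omega(t)$ vanish for $t\le0$ and solve

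$$\Pi_\omega(L)q_\omega(t)=\Pi_\omega(e^{\mathrm i\omega})e^{-\mathrm it\omega}\qquad(t\ge1).$$

Solving the recursion gives $|q_\omega(t)|\lesssim\prod_{j\in\mathcal J}T|1-\rho_je^{\mathrm i\omega}|$ for $t\le T$. Each factor is at most one and $\nu\le1$, so

$$|q_\omega(t)/\Phi(e^{\mathrm i\omega})|\lesssim\prod_j\big(T^{-1}+|1-\rho_je^{\mathrm i\omega}|\big)^{-\nu}.$$

Define

$$x_t^*=\int q_\omega(t)\,e^{\mathrm ih\omega}\frac{b(e^{\mathrm i\omega})}{\Phi(e^{\mathrm i\omega})}\,d\mathcal Z(\omega).$$

Then $E|x_t^*|^2\lesssim S(1/T)\asymp G_T$. The variable $x_t^*$ is linear in $b$ and in the innovations. Applying (A-2) to a $G_T$-orthonormal basis shows that $\Theta_t=\sup_{b\neq0}|E_0x_t^*|^2/G_T$ satisfies $E\Theta_t^2\lesssim1$.

For $t>\deg\Pi$ we have $\Pi(L)q_\omega(t)=\Pi(e^{\mathrm i\omega})e^{-\mathrm it\omega}$. So $(1-L)^{p+1}\Pi(L)$ annihilates $x_t-x_t^*$ within the sample, and also annihilates its conditional mean. Lemma 2 gives

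$$
\bar x_t^2\lesssim T^{-1}\|\bar x\|^2+G_T\Big(\Theta_t+T^{-1}\sum_s\Theta_s\Big).
$$

Dividing by $Q\asymp\|\bar x\|^2+TG_T$ proves Assumption 4(iv).

It remains to bound $\kappa$. We will use the following observation twice. If $\gamma$ is square summable and $\sum_l\gamma_l\theta_l'=0$, then

$$
\Big|\sum_l(T-l)_+\gamma_l\theta_l'\Big|=\Big|\sum_l\min(l,T)\gamma_l\theta_l'\Big|\le T^{1/2}\|\gamma\|_0\Big(\sum_ll\|\theta_l\|^2\Big)^{1/2}. \tag{A-10}
$$

#### Case 1 (autoregressive roots)

For $\rho_1,\dots,\rho_m$ in the open unit disc, put $\sigma_j=(1-|\rho_j|^2)^{1/2}$ and

$$
M_j(\zeta)=\frac{\sigma_j}{1-\rho_j\zeta}\prod_{l<j}\frac{\zeta-\overline{\rho_l}}{1-\rho_l\zeta},
$$

where the overline is complex conjugation. These are the Takenaka–Malmquist functions (see Ninness and Gustafsson, 1997). They are orthonormal on the unit circle, and the first $j$ span the functions $b/\prod_{l\le j}(1-\rho_l\zeta)$ with $\deg b<j$.

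The norm $\|w\|_*=\sum_l\|w_l\|+\sup_ll\|w_l\|$ is submultiplicative. It is bounded by an absolute constant for $\sigma_j^2/(1-\rho_j\zeta)$ and for

$$\frac{\zeta-\overline{\rho_l}}{1-\rho_l\zeta}=-\overline{\rho_l}+\frac{\sigma_l^2\zeta}{1-\rho_l\zeta}.$$

Hence

$$
\|\sigma_jM_j\|_*\lesssim1,\qquad\text{and every coefficient of }M_j\text{ is }O(\sigma_j). \tag{A-11}
$$

*The cyclical component has short memory.* Let $\vartheta$ consist of the first $h$ terms of $1/\Phi$. The admissible polynomials are $\Phi\vartheta+\zeta^h\phi b$ with $\deg b<m=p-\deg\phi$. Thus $\theta=(\vartheta+\zeta^hw)\psi$, where $w$ minimizes $\|\theta\|_0$ over $\mathcal W=\{b/\varphi:\deg b<m\}$. Comparison with $w=0$ gives $\|w\psi\|_0\lesssim1$, so $\|w\|_0\lesssim1$ by (A-8).

Expand $w=\sum_{j\le m}k_jM_j$, using the roots of $\varphi$ padded with zeros. Put $\Psi=\|\psi\|^2$ on the unit circle, and choose $\zeta_j$ on that circle with $\rho_j\zeta_j=|\rho_j|$. The first-order conditions $\langle\Psi(\vartheta\zeta^{-h}+w),M_j\rangle=0$ can be written

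$$
\Psi(\zeta_j)k_j=-\langle\Psi\vartheta\zeta^{-h},M_j\rangle-\langle w,(\Psi-\Psi(\zeta_j))M_j\rangle .
$$

The first term on the right is $O(\sigma_j)$ by (A-11), since the Fourier coefficients of $\Psi\vartheta$ have bounded absolute sum. The second is $O(\sigma_j)$ because $\Psi$ is Lipschitz and $|\zeta-\zeta_j|\le2|1-\rho_j\zeta|$ on the circle.

If $\sigma_j$ is below a small constant, then $|\Phi(\zeta_j)|\lesssim\sigma_j^2$ forces $\Psi(\zeta_j)\gtrsim1$, and so $|k_j|\lesssim\sigma_j$. Otherwise the same bound follows from $\|w\|_0\lesssim1$. By (A-11), $\|\theta\|_*\lesssim1$, and hence

$$
\sum_l\|\theta_l\|\lesssim1,\qquad\sum_ll\|\theta_l\|^2\lesssim1. \tag{A-12}
$$

*The bound on $\Gamma$.* Let $\delta=2K/T$. Expand $(b/\Phi)((1-\delta)\zeta)$ in the functions $M_j$ built from the $p$ numbers $(1-\delta)\rho_j$, with the fast roots listed first. By (A-7) and (A-9), the coefficients are $O(G_T^{1/2})$. Collecting the fast and slow terms and undoing the scaling gives $b/\Phi=w^{f}+w^{s}$.

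The slow roots have $\sigma_j^2\lesssim T^{-1}$ in this expansion. By (A-11), the first $T$ coefficients of $w^s$, and hence those of $\zeta^hw^s\psi$, are $O((G_T/T)^{1/2})$. By (A-12), their contribution to $\Gamma$ is $O((TG_T)^{1/2})$.

The function $w^f$ lies in the complex span of $\mathcal W$, so $\zeta^hw^f\psi$ is orthogonal to $\theta$. Fast roots satisfy $|1-\rho_je^{\mathrm i\omega}|\ge\delta/2$. Applying (A-7) to the fast roots alone therefore gives $\|w^f\|_0\asymp\|w^f\|_\delta\lesssim G_T^{1/2}$. By (A-10), this part also contributes $O((TG_T)^{1/2})$.

So $\Gamma^2\lesssim TG_T\lesssim Q$, and $\kappa\lesssim1$.

#### Case 2 (polynomial trend)

Here $\theta=a\psi$. Comparison with a fixed admissible polynomial and (A-8) give $\|a\|\lesssim1$, so (A-12) holds.

Write $b=b_1+(1-\zeta)^qb_2$ with $\deg b_1<q$. By optimality of $a$, the function $\zeta^h(1-\zeta)^qb_2\psi$ is orthogonal to $\theta$. So (A-10) gives

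$$|\Gamma|\lesssim T\|b_1\|+T^{1/2}\|b\|,$$

and $T\|b\|^2\lesssim Q$ by (A-9).

Consider the polynomial $\pi(t)=\beta_0+b(L)\tau(t-h)=\sum_j\pi_jt^j$. Its nonconstant coefficients depend only on $b_1$. In the basis $(1-\zeta)^j$ this dependence is triangular, with bounded entries and diagonal bounded away from zero. Therefore

$$
T^3\|b_1\|^2\lesssim\sum_j\pi_j^2T^{2j+1}\asymp\sum_{t=1}^T\pi(t)^2\lesssim\|\bar x\|^2+\|b\|^2\sum_{t=2-h-p}^T\bar u_t^2 .
$$

The last sum has expectation $O(T)$. It follows that $E\sup_\beta\Gamma^2/Q\lesssim1$, and $\kappa\lesssim1$.

#### Case 3 (fractional integration)

The dimension of $\eta_t$ is at most $K^{1/2}$. For each dimension, the allowed pairs $(d,\psi)$ form a compact set when $\psi$ carries the $\ell^1$ norm. Minimizing over all $a=1-\zeta^hb$, define

$$
\mathcal V=\min_a\|ag\|_0^2,\qquad\mathcal V_T=\min_a\sum_l(1-l/T)_+\|(ag)_l\|^2 .
$$

Since $\psi(1)\ne0$, the norm $\|ag\|_0$ is finite exactly when $(1-\zeta)^n$ divides $a$. Thus $\mathcal V=\|\theta\|_0^2$. Completing the square in the second minimization gives

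$$
T(\mathcal V-\mathcal V_T)=\sum_l\min(l,T)\|\theta_l\|^2+\sup_{b\ne0}\frac{\Gamma^2}{\sum_{t\le T}G_t}. \tag{A-13}
$$

By (A-9), the quadratic minimized in $\mathcal V_T$ is uniformly coercive in $b$ for large $T$. So $\mathcal V_T$ is continuous in $(d,\psi)$, and for fixed $(d,\psi)$ its minimizers stay bounded. Fatou's lemma along a convergent subsequence of minimizers gives $\mathcal V_T\uparrow\mathcal V$.

If $a$ is optimal at a given point, then $\|ag\|_0$ is finite and continuous near that point, by dominated convergence and $d-n<1/2$. So $\mathcal V$ is upper semicontinuous, and in particular bounded. Dini's theorem now gives $\mathcal V-\mathcal V_T\to0$ uniformly.

By (A-13), the last two terms of (3) are $o(T)$ uniformly. For the remaining term, Cauchy–Schwarz gives, for any $\delta\in(0,1)$,

$$
\sum_{l<T}\|\theta_l\|\le(\delta T+1)^{1/2}\mathcal V^{1/2}+\Big(\delta^{-1}\sum_l\min(l,T)\|\theta_l\|^2\Big)^{1/2}.
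$$

Letting $T\to\infty$ and then $\delta\to0$ shows that $\kappa=o(T)$ uniformly. ∎

### A.4 Proof of the Corollary

By Weyl's inequality and Theorem 3, for $j>r$,

$$T^{-1}\sum_t\hat f_{jt}^2\le\|e+\hat V\|_{op}^2/(NT)=O_p(N^{-1}+T^{-1}).$$

The distance from $\hat C$ to the matrices of rank $r_0$ is

$$(NT\,\hat W(r_0))^{1/2}\ge\|e\|-(r+r_0)^{1/2}\|e\|_{op}-\|\hat V\|.$$

So $\hat W(r_0)$ is bounded away from zero with probability tending to one. Taking $j>r$ therefore lowers $\log\hat W$ by $O_p(N^{-1}+T^{-1})$, which is of smaller order than the penalty. For $j<r$, the ratio $\hat W(j)/\hat W(r)$ is at least $1+(\omega_{rr}+o_p(1))/\hat W(0)$. Here $\hat W(0)=O_p(1)$, while the penalty tends to zero. ∎

### A.5 Proof of Theorem 4

It suffices to prove the limit when $\mu$ is drawn from $N(0,1)$. Let $\iota=T^{-1/2}(1,\dots,1)'$. The cross-sectional means are sufficient, and they equal $f$ plus Gaussian noise with covariance $N^{-1}I+T\iota\iota'$. Given the data, $f$ is therefore Gaussian. Its covariance matrix has eigenvalue $1/(N+1)$ on $\iota^\perp$ and an eigenvalue of at least $1/2$ along $\iota$.

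We may take $\|\check f\|=1$. Let $D$ be the distance from $f$ to the line through $\check f$. The event in the theorem implies $D^2\le2\delta T/N$ or $D^2\le2\delta$. Given the data, $D^2$ is stochastically at least $\chi^2_{T-1}/(N+1)$, so the first possibility has vanishing probability.

For the second, let $w=\iota-(\iota'\check f)\check f$. If $\|w\|^2\ge1/2$, then $D\ge|w'f|$, and $w'f$ is conditionally Gaussian with variance at least $(w'\iota)^2/2\ge1/8$. If $\|w\|^2<1/2$, then $|f'\check f|\le|f'\iota|+\|f\|/\sqrt2$, so $D^2\ge T/4$ outside an event of vanishing probability. In both cases $D^2\le2\delta$ has vanishing probability. ∎

### A.6 Proof of Theorem 5

Write $\varepsilon=\varepsilon_T$.

**Part (A).** Split the sample into $O(T\varepsilon)$ blocks with lengths between $\lfloor1/\varepsilon\rfloor$ and $2\lfloor1/\varepsilon\rfloor$. Each block satisfies Assumption 5(a), with its own length in place of $T$ and with the same $c_t$. Allowing separate regression coefficients in each block enlarges the span of the regressors, and so can only increase $\|Pc\|$ and $\ell_t$. Theorem 2 and Case 1, applied to each block, give

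$$E\|\hat v\|^2\lesssim T\varepsilon,\qquad E\ell_t\lesssim\varepsilon.$$

The bound (A-12) and the fourth moments give $\operatorname{var}(\|c\|^2)\lesssim T$. Since $\ell_t\le1$ and

$$\|c\|^2\le E\|c\|^2+T+T^{-1}(\|c\|^2-E\|c\|^2)^2,$$

we obtain $E(\ell_t\|c\|^2)\lesssim T\varepsilon$. Apply Theorem 1 with $\mathfrak a=\varepsilon$ and $\mathfrak b=T\varepsilon$.

**Part (B).** Let $\rho=1+\varepsilon$ and let the $f_t$ be independent $N(0,1)$. Let every series equal $y_t$, where $(1-\rho L)^2y_t=f_t$ and $y_t=M\rho^t$ for $t=-1,0$. Then $c_{it}=f_t$, the loadings equal one, and $e_t=0$. Moreover $H=\hat\Xi=\pm1$ and $\hat\Xi\hat f_{1t}-f_t=-(Pf)_t$.

Put

$$y_t^0=y_t-M\rho^t,\qquad \xi=\sum_{s=1}^T\rho^{-s}f_s,\qquad f_t^+=\sum_{s=t}^T\rho^{t-s}f_s.$$

Since $\rho(1-\rho L)y_{t-1}=\xi\rho^t-f_t^+$, the span of the regressors contains

$$
x_t=f_t^++(\rho\xi/M)\,y_{t-1}^0. \tag{A-14}
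$$

For fixed $T$, $x\to f^+$ as $M\to\infty$. The identity $f_t^+-f_t=\rho^{-1}f_{t+1}^+$ gives $\|f^+-f\|\le\rho^{-1}\|f^+\|$. Expanding the square shows that

$$(f'f^+)^2\ge(1-\rho^{-2})\|f\|^2\|f^+\|^2.$$

If $M=M_T$ grows fast enough, it follows that $\|Pf\|^2\ge\frac12(1-\rho^{-2})\|f\|^2$ with probability tending to one. Since $1-\rho^{-2}\asymp\varepsilon$ and $\sum_t\hat f_{1t}^2=\|f\|^2-\|Pf\|^2$, both claims follow.

**Part (C).** Use the same panel with $M=\rho^T\varepsilon^{-2}T^{-1/2}$, which grows faster than any power of $T$. Let $P_0$ be the projection on the span of the sequences $1$ and $\rho^t$. Let $w$ be the residual of the sequence $t\rho^t$ from this projection. Summing geometric series and using $T\varepsilon\to\infty$ gives

$$
w_T\asymp\rho^T\varepsilon^{-1},\qquad\|w\|\asymp\rho^T\varepsilon^{-3/2},\qquad(P_0)_{TT}\asymp\varepsilon,\qquad E\xi^2\asymp\varepsilon^{-1}.
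$$

Put $x^*=(I-P_0)f^++(\xi^2/M)w$. We have $\|f^+\|^2=O_p(T/\varepsilon)$, $\|P_0f^+\|=O_p(1/\varepsilon)$ and $f'f^+=T+O_p((T/\varepsilon)^{1/2})$. Since $w$ and $P_0$ are nonrandom, it follows that

$$
\|x^*\|^2=O_p(T/\varepsilon),\qquad f'x^*=T(1+o_p(1)),\qquad x_T^*=(\xi^2/M)w_T+O_p(\varepsilon^{-1/2}).
$$

The leading term of $x_T^*$ is of exact order $T^{1/2}\xi^2/E\xi^2$, and $\xi^2/E\xi^2$ has the $\chi_1^2$ distribution.

Next,

$$
\rho y_{t-1}^0=\xi\,t\rho^t-\rho^t\sum_{s=1}^Ts\rho^{-s}f_s+\sum_{s=t}^T(s-t)\rho^{t-s}f_s .
$$

Both sums are polynomially bounded in $T$ in probability, and $\rho^T/M$ is polynomially bounded. So (A-14) and the regressor $y_{t-1}/M$ show that the three-dimensional span of the regressors contains vectors within $o_p(T^{-A})$ of $1$, $\rho^{t-T}$ and $x^*$, for every $A$. These three vectors are asymptotically orthogonal, and their norms exceed one with probability tending to one. Hence

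$$
(Pf)_T=(P_0f)_T+\frac{x_T^*\,f'x^*}{\|x^*\|^2}+o_p(T^{-1}).
$$

The first term is $O_p(\varepsilon^{1/2})=o_p(T^{1/2}\varepsilon)$. The second, divided by $T^{1/2}\varepsilon$, is bounded away from zero in probability. This proves (C). ∎
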